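\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cT}{\mathcal T}
\newcommand{\X}{\mathbb X}
\newcommand{\R}{\mathbb R}
\newcommand{\bU}{\mathbf U}
\newcommand{\bV}{\mathbf V}
\newcommand{\bY}{\mathbf Y}
\newcommand{\fK}{\mathfrak K}
\newcommand{\fP}{\mathfrak P}
\newcommand{\sg}{\mathsf s}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{On the Signature of a Rough Path in an Operator Algebra}
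\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gilliers and Bellingeri defined a group-valued signature for smooth paths in a $C^*$-algebra, with coordinates indexed by permutations. We construct a signature for rough paths of every H\"older exponent, in every Banach algebra. Its coordinates are multilinear operators indexed by planar binary trees, and the group law is composition. We prove an extension theorem, solve $\dd Y=\sum a_i(Y)\,\dd X\,b_i(Y)$, and determine the kernel of the signature of self-adjoint geometric rough paths in an arbitrary $C^*$-algebra. For the coordinates indexed by permutations, we show that the extension theorem fails in operator norm at every exponent $\alpha\le 1/2$. Finally, we solve the equations driven by $q$-fractional Brownian motion, globally and in operator norm, for all $-1<q<1$ and in the optimal range $H>1/4$.
\end{abstract}

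\maketitle

\section{Introduction}

We study the equations
\begin{equation}\label{eq:main}
\dd Y_t=\sum_{i} a_i(Y_t)\,\dd X_t\,b_i(Y_t),\qquad Y_0=y,
\end{equation}
where the sum is finite and $X$ is an $\alpha$-H\"older path in a unital Banach algebra $\cA$. Gilliers and Bellingeri \cite{GB} attached to every smooth path in a $C^*$-algebra a signature suited to these equations. Their result is algebraic, and they name as their goal a theory for drivers of arbitrarily low regularity. We give such a theory here.

\subsection{The rough paths approach}
Let $N=\lfloor1/\alpha\rfloor$. In Lyons' theory \cite{Ly}, a path is enhanced with its iterated integrals
\[
S_n(X)_{st}=\int_{s<t_1<\dots<t_n<t}\dd X_{t_1}\otimes\dots\otimes\dd X_{t_n}
\]
of order $n\le N$. Three results make these the right data. They determine the integrals of higher order continuously (the extension theorem). They determine the solutions of differential equations continuously. Finally, the whole signature determines the rough path up to tree-like pieces \cite{HL,BGLY}.

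For \eqref{eq:main}, the natural tensor norm is the projective one, and it is too strong for the basic example: free Brownian motion has no L\'evy area in it \cite{Vi}.

\subsection{Motivation and previous works}
Deya and Schott \cite{DS13} observed that \eqref{eq:main} only involves iterated integrals contracted with the product of $\cA$. They solved it for $\alpha>1/3$ from a \emph{product L\'evy area}, an operator acting on adapted elements. At order $n$, the corresponding objects are the \emph{full contraction operators}
\begin{equation}\label{eq:full}
\X^\sigma_{st}(A_0,\dots,A_n)=\int_{s<t_1<\dots<t_n<t}A_0\,\dd X_{t_{\sigma(1)}}A_1\cdots\dd X_{t_{\sigma(n)}}A_n,\qquad\sigma\in\mathfrak S_n.
\end{equation}
The main theorem of \cite{GB} states that, for smooth $X$, these are coordinates of a group-valued map which satisfies Chen's relation and is determined by them.

The obstacle to going further appears at $\sigma=1324$. When $[s,t]$ is cut at a time $u$, the region $t_2<u<t_3$ interleaves two integrals of order two, and the result is not a composition of them. This term disappears if one sums \eqref{eq:full} over the permutations with a given planar binary tree. We take these sums as coordinates. An \emph{$\alpha$-rough path} (Definition \ref{def:rp}) prescribes them up to order $N$, with bounds in operator norm only.

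We consider two classes of coefficients.
\begin{itemize}
\item[(E)] The functions $a_i,b_i$ are entire.
\item[(F)] The algebra $\cA$ is a $C^*$-algebra, and $y$ and the rough path are self-adjoint. Each $a_i,b_i$ has the form $\int e^{\mathrm i\xi x}\mu(\dd\xi)$ with $\int(1+|\xi|)^{N+1}|\mu|(\dd\xi)<\infty$. The list of pairs $(a_i,b_i)$ is invariant, up to order, under $(a,b)\mapsto(\bar b,\bar a)$.
\end{itemize}

\begin{Theorem}\label{thm:main}
Let $\cA$ be a unital Banach algebra. There is a group $(G(\cA),\diamond)$ whose elements are families $(g^\tau)$ of bounded multilinear operators on $\cA$, indexed by planar binary trees, and whose law is given by finite sums of compositions. For every $\alpha\in(0,1]$ it has the following properties.
\begin{enumerate}
\item Every Lipschitz path has a signature $\X_{st}\in G(\cA)$, with $\X^\tau_{st}$ the sum of the $\X^\sigma_{st}$ over the permutations with tree $\tau$. If $1/\alpha\notin\{2,3,\dots\}$, every $\alpha$-H\"older path lifts to an $\alpha$-rough path.
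\item Every $\alpha$-rough path extends uniquely to a map $(s,t)\mapsto\X_{st}\in G(\cA)$ such that
\[
\X_{st}=\X_{ut}\diamond\X_{su},\qquad\|\X^\tau_{st}\|\le C_\tau|t-s|^{\alpha|\tau|}.
\]
The extension is locally Lipschitz for the operator norms.
\item For every $\alpha$-rough path, \eqref{eq:main} has a unique solution, locally in time under {\rm(E)} and on $[0,1]$ under {\rm(F)}. It depends continuously on $y$ and on the rough path.
\item If $\cA$ is a $C^*$-algebra, the signature of a geometric rough path is determined by one coordinate in each degree, that of the identity permutation. The signature of a self-adjoint geometric rough path is trivial if and only if the rough path is tree-like in every irreducible representation of $\cA$.
\end{enumerate}
Items $(2)$ and $(3)$ also hold relative to a filtration $(\cA_t)$, when $\X_{st}$ is only defined on arguments from $\cA_s$.
\end{Theorem}

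For Lipschitz paths in a $C^*$-algebra, this signature determines all the operators \eqref{eq:full} (Theorem \ref{thm:kernel}), so nothing is lost with respect to \cite{GB}. One may ask whether item (2) holds for the operators \eqref{eq:full} themselves. It does for $\alpha>1/2$, by Young integration. It fails at every other exponent.

\begin{Theorem}\label{thm:nogo}
Let $\cA=B(\ell^2)$ and $\alpha\le1/2$. There are a permutation $\sigma_0$ and self-adjoint piecewise linear paths $X^d$ such that, as $d\to\infty$,
\[
\max_{1\le k\le N}\ \max_{\sigma\in\mathfrak S_k}\ \sup_{s<t}\frac{\|\X^{d,\sigma}_{st}\|}{|t-s|^{k\alpha}}\to0\qquad\text{and}\qquad\|\X^{d,\sigma_0}_{01}\|\to\infty.
\]
\end{Theorem}

Our application is to $q$-fractional Brownian motion, the $q$-Gaussian process with the covariance of fractional Brownian motion. For $q=0$, Deya and Schott \cite{DS19} integrated polynomials of this process, constructed a L\'evy area for Hurst index $H>1/4$, and proved that its dyadic approximations do not converge for $H\le1/4$. To our knowledge, \eqref{eq:main} has not been solved for this driver when $H<1/2$.

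For $H=1/2$, the equation is solved in operator norm for $q\ge0$ in \cite{DS13,DS18}. Chandra, Hairer and Peev \cite{CHP} treat all $q\in(-1,1)$, locally in time, for analytic coefficients, and in a Banach algebra with a stronger norm. An It\^o theory in $L^p$ is developed in \cite{JKN}.

\begin{Theorem}\label{thm:fbm}
Let $q\in(-1,1)$, let $X$ be the $q$-fractional Brownian motion of index $H\in(0,1)$, and let $X^\eps$ be its mollification, as defined in Section \ref{sec:fbm}.
\begin{enumerate}
\item If $H>1/4$, the signatures of $X^\eps$ converge up to degree $\lfloor1/H\rfloor$ to a self-adjoint $H$-rough path for the natural filtration, independent of the mollifier. Under {\rm(F)}, equation \eqref{eq:main} has a unique solution on $[0,1]$. The solutions driven by $X^\eps$ converge to it in $C^\beta([0,1],\cA)$ for every $\beta<H$.
\item If $H\le1/4$, then $\|\int_0^1(X^\eps_r-X^\eps_0)\,\dd X^\eps_r\|\to\infty$ as $\eps\to0$.
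\end{enumerate}
\end{Theorem}

\begin{Remark}
The product of trees used below is that of Loday and Ronco \cite{LR}, and the group law is of the type studied in \cite{Fr}. Iterated integrals of matrix-valued functions indexed by planar binary trees appear in \cite{DGE}. The analysis builds on controlled and branched rough paths \cite{Gu04,Gu10}. The noncommutative regularity structures of \cite{CHP} give a general local theory in algebras, and case (E) without a filtration is close in spirit to it. As in \cite{GB}, our rough paths obey integration by parts, so It\^o lifts are not considered. We do not estimate the growth of $C_\tau$.
\end{Remark}

\subsection{Outline}
Section \ref{sec:alg} constructs the group. Section \ref{sec:sig} proves items (1) and (2) of Theorem \ref{thm:main}, and Theorem \ref{thm:nogo}. Items (3) and (4) are proved in Sections \ref{sec:rde} and \ref{sec:kernel}, and Theorem \ref{thm:fbm} in Section \ref{sec:fbm}.

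\subsection{Notations}
Banach algebras are complex, with $\|1\|=1$. The symbol $\otimes$ denotes the completed projective tensor product. Bounded linear maps on $\cA^{\otimes n}$ are thus the same as bounded multilinear maps, and identities may be checked on pure tensors. Times belong to $[0,1]$, and $X_{st}=X_t-X_s$.

For $w\in\cA^{\otimes n}$ and $\sigma\in\mathfrak S_n$, we define $w^\sigma$ by linear extension of
\[
(w_1\otimes\dots\otimes w_n)^\sigma(A_0,\dots,A_n)=A_0w_{\sigma(1)}A_1\cdots w_{\sigma(n)}A_n.
\]
Then $\|w^\sigma\|\le\|w\|$ and $\X^\sigma_{st}=(S_n(X)_{st})^\sigma$.

A \emph{filtration} is an increasing family $(\cA_t)$ of closed subalgebras containing $1$. In a $C^*$-algebra we require them to be $C^*$-subalgebras. When no filtration is mentioned, $\cA_t=\cA$.

We use two standard facts \cite{FH,FV}.
\begin{itemize}
\item \emph{Sewing lemma.} Suppose $\|\Xi_{st}-\Xi_{su}-\Xi_{ut}\|\le M|t-s|^\gamma$ for $s\le u\le t$, with $\gamma>1$. Then the Riemann sums of $\Xi$ converge to an additive function $I$, and $\|I_{st}-\Xi_{st}\|\le C_\gamma M|t-s|^\gamma$.
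\item \emph{Chow's theorem.} If $\omega$ is a Lie polynomial over a finite-dimensional real space, then $\exp\omega$ agrees up to any prescribed order with the classical signature of a piecewise linear path.
\end{itemize}

\section{Algebraic structure on planar binary trees}\label{sec:alg}

\subsection{The algebra of decorated trees}

\begin{Definition}
Set $\cT_0=\cA$ and $\cT_n=\bigoplus_{i+j=n-1}\cT_i\otimes\cT_j$, with the $\ell^1$ norm. We write $U\vee V\in\cT_{i+j+1}$ for the image of $U\otimes V\in\cT_i\otimes\cT_j$. The algebraic direct sum of the $\cT_n$ is denoted by $\cT=\cT(\cA)$, and the projections by $P_n$, $P_{<n}$, and so on.
\end{Definition}

Thus $\cT_n$ is a sum of copies of $\cA^{\otimes(n+1)}$, one for each planar binary tree $\tau$ with $|\tau|=n$ internal vertices. The tensor factors sit on the leaves, and $\vee$ joins two trees at a new root.

Define $D\colon\cT\to\cT\otimes\cT$ by $D\cA=0$ and $D(U\vee V)=U\otimes V$. An element $U$ is determined by $P_0U$ and $DU$. We extend the product of $\cA$ to a graded product on $\cT$, by induction on the total degree, through the rule
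\begin{equation}\label{eq:leibniz}
D(UV)=DU\cdot V+U\cdot DV.
\end{equation}
Here $(U_1\otimes U_2)\cdot V=U_1\otimes U_2V$ and $U\cdot(V_1\otimes V_2)=UV_1\otimes V_2$.

\begin{Proposition}\label{prop:alg}
This product is associative with unit $1$, and $\|UV\|\le\binom{i+j}{i}\|U\|\|V\|$ for $U\in\cT_i$, $V\in\cT_j$. If $\cA$ is a $C^*$-algebra, the rule $(U\vee V)^*=V^*\vee U^*$ defines an isometric involution of the algebra $\cT$.
\end{Proposition}

\begin{proof}
All claims follow by induction on the total degree. By \eqref{eq:leibniz} and associativity in lower degree, $D((UV)W)$ and $D(U(VW))$ both equal
\[
DU\cdot VW+U\cdot DV\cdot W+UV\cdot DW.
\]
For $i,j\ge1$, the two terms of \eqref{eq:leibniz} have norms at most $\binom{i+j-1}{j}\|U\|\|V\|$ and $\binom{i+j-1}{i}\|U\|\|V\|$, which add up to the stated bound. If $i$ or $j$ is zero, one term is absent. Taking adjoints exchanges the two terms of \eqref{eq:leibniz}, which gives $(UV)^*=V^*U^*$.
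\end{proof}

\subsection{The group of characters}
Let $\cA$ be a closed unital subalgebra of $\cB$. The inclusion induces a contraction $\cT(\cA)\to\cT(\cB)$, which we omit from the notation. We never need it to be injective.

\begin{Definition}
Let $n\le\infty$. A \emph{series of order $n$} is a linear map $g\colon\cT_{\le n}(\cA)\to\cB$ which is bounded in each degree and is the inclusion on $\cT_0$. Its restriction to the summand of a tree $\tau$ is the \emph{coordinate} $g^\tau$. It is a \emph{character} if $g(UV)=g(U)g(V)$ whenever $\deg U+\deg V\le n$. It is \emph{self-adjoint} if $g(U^*)=g(U)^*$.
\end{Definition}

A series $g$ defines a map $\Gamma_g\colon\cT_{\le n}(\cA)\to\cT_{\le n}(\cB)$ by
\begin{equation}\label{eq:gamma}
P_0\Gamma_g=g,\qquad D\Gamma_g=(\Gamma_g\otimes\Gamma_g)D.
\end{equation}
We put $\Gamma_g'=\Gamma_g-g$. Since $\Gamma'_g(U\vee V)=\Gamma_gU\vee\Gamma_gV$, this map makes sense up to degree $n+1$. For a series $g'$ on $\cT(\cB)$, we set $g'\diamond g=g'\Gamma_g$. Unfolding \eqref{eq:gamma} gives
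\begin{equation}\label{eq:law}
(g'\diamond g)^\tau=\sum g'^{\,\tau_0}\circ(g^{\tau_1}\otimes\dots\otimes g^{\tau_k}).
\end{equation}
The sum runs over all ways of obtaining $\tau$ by grafting trees $\tau_1,\dots,\tau_k$, possibly trivial, on the $k$ leaves of a tree $\tau_0$.

\begin{Lemma}\label{lem:gamma}
Let $g,g'$ be series as above.
\begin{enumerate}
\item $\Gamma_{g'\diamond g}=\Gamma_{g'}\Gamma_g$.
\item If $g$ is a character up to order $m-1$ and $\deg U+\deg V\le m\le n$, then
\[
\Gamma_g(UV)-\Gamma_gU\,\Gamma_gV=g(UV)-g(U)g(V).
\]
\item On $\cT_m$, $P_m\Gamma_g$ is the natural map. If $\|g|_{\cT_k}\|\le Kh^k$ for $1\le k\le m-j$, then $\|P_j\Gamma_g|_{\cT_m}\|\le C_{m,K}h^{m-j}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The map $\Gamma_{g'}\Gamma_g$ satisfies the equations \eqref{eq:gamma} which define $\Gamma_{g'\diamond g}$. This proves (1).

For (2), we argue by induction on $m$. The two sides have the same component in degree zero. The products occurring in $D(UV)$ have total degree less than $m$, so
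\[
D\Gamma_g(UV)=D\Gamma_gU\cdot\Gamma_gV+\Gamma_gU\cdot D\Gamma_gV=D(\Gamma_gU\,\Gamma_gV).
\]

For (3), $P_j\Gamma_g$ is a finite sum of the tensor products in \eqref{eq:law} with $|\tau_0|=j$. The norm of a projective tensor product of maps is at most the product of their norms.
\end{proof}

\begin{Proposition}
The set $G(\cA)$ of characters $\cT(\cA)\to\cA$ is a group for $\diamond$, with unit $P_0$.
\end{Proposition}

\begin{proof}
If $g$ is a character, $\Gamma_g$ is multiplicative by Lemma \ref{lem:gamma}(2). Hence $G(\cA)$ is stable under $\diamond$. The law is associative by Lemma \ref{lem:gamma}(1), and $\Gamma_{P_0}=\mathrm{id}$. Since $\Gamma_g-\mathrm{id}$ lowers the degree, $\Gamma_g$ has an inverse which is multiplicative and bounded in each degree. The character $P_0\Gamma_g^{-1}$ is a left inverse of $g$.
\end{proof}

\section{Iterated integrals of a rough path as operators}\label{sec:sig}

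\subsection{Chen relation}
The tree of a word with distinct integer letters is defined recursively. Its root is the largest letter, and its two subtrees are the trees of the words on either side of that letter. The identity of $\mathfrak S_n$ is the only permutation whose tree is the left comb $c_n$.

For a Lipschitz path $X$, define $\X_{st}$ by $\X_{st}A=A$ for $A\in\cA$ and
\begin{equation}\label{eq:smooth}
\X_{st}(U\vee V)=\int_s^t\X_{sr}(U)\,\dd X_r\,\X_{sr}(V).
\end{equation}

\begin{Proposition}\label{prop:smooth}
We have $\X_{st}\in G(\cA)$ and $\X_{st}=\X_{ut}\diamond\X_{su}$ for $s\le u\le t$. The coordinate $\X^\tau_{st}$ is the sum of the $\X^\sigma_{st}$ over the permutations with tree $\tau$.
\end{Proposition}

\begin{proof}
We use induction on the degree. Integration by parts and \eqref{eq:leibniz} show that $\X_{st}(U)\X_{st}(V)$ and $\X_{st}(UV)$ have the same differential in $t$. They agree at $t=s$, so $\X_{st}$ is a character. Writing $\Gamma_{su}$ for $\Gamma_{\X_{su}}$, we have
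\[
\X_{st}(U\vee V)=\X_{su}(U\vee V)+\int_u^t\X_{ur}(\Gamma_{su}U)\,\dd X_r\,\X_{ur}(\Gamma_{su}V)=\X_{ut}\Gamma_{su}(U\vee V).
\]
Finally, $\X^\tau_{st}$ is an integral with one time for each internal vertex of $\tau$, increasing towards the root. Splitting its domain according to the order of these times gives the last claim.
\end{proof}

\begin{Example}
The two trees of degree two give the two product L\'evy areas. In degree three, the five coordinates are $\X^{123}$, $\X^{213}$, $\X^{312}$, $\X^{321}$ and $\X^{132}+\X^{231}$.
\end{Example}

\subsection{The signature of a rough path}

\begin{Definition}\label{def:rp}
An \emph{$\alpha$-rough path} with constant $K$, for a filtration $(\cA_t)$, is a family of characters $\X_{st}\colon\cT_{\le N}(\cA_s)\to\cA_t$, $s\le t$, such that
\[
\X_{st}=\X_{ut}\diamond\X_{su},\qquad\|\X_{st}|_{\cT_n}\|\le K|t-s|^{n\alpha}\quad(1\le n\le N).
\]
It is a \emph{lift} of $X$ if $\X_{st}(1\vee1)=X_{st}$. The distance $d_\alpha(\X,\tilde\X)$ is the least $\delta$ such that $\|(\X_{st}-\tilde\X_{st})|_{\cT_n}\|\le\delta|t-s|^{n\alpha}$ for all $s\le t$ and $1\le n\le N$.
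\end{Definition}

We write $\Gamma_{st}$ for $\Gamma_{\X_{st}}$. By Proposition \ref{prop:smooth}, a Lipschitz path with $X_t\in\cA_t$ has a canonical lift, which is self-adjoint if $X$ is.

\begin{Proposition}\label{prop:lift}
If $1/\alpha\notin\{2,3,\dots\}$, every $\alpha$-H\"older path has a lift for the constant filtration. A self-adjoint path has a self-adjoint lift.
\end{Proposition}

\begin{proof}
Let $V$ be the real Banach space $\cA$, or its self-adjoint part. Let $G^N(V)$ be the closure, for the projective norms, of the truncated exponentials of Lie polynomials over $V$. By the theorem of Lyons and Victoir \cite{LV}, there are $\mathbf x_{st}\in G^N(V)$ with first level $X_{st}$, such that $\mathbf x_{st}=\mathbf x_{su}\otimes\mathbf x_{ut}$ and $\|\mathbf x^n_{st}\|\le C|t-s|^{n\alpha}$.

Send $\mathbf x\in G^N(V)$ to the series whose coordinate $\tau$ is the sum of the $(\mathbf x^{|\tau|})^\sigma$ over the $\sigma$ with tree $\tau$. This map is continuous. On signatures of piecewise linear paths, it yields characters and reverses products, by Proposition \ref{prop:smooth}. These signatures are dense by Chow's theorem. Hence the image of $(\mathbf x_{st})$ is the required lift.
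\end{proof}

\begin{Lemma}\label{lem:sew}
Let $m\ge N$, and let $\X$ satisfy the conditions of Definition \ref{def:rp} up to degree $m$. Let $W_t\in\bigoplus_{j=1}^m\cT_j(\cA_t)$ be defined on an interval and satisfy
\[
\|P_j(W_t-\Gamma'_{st}W_s)\|\le M|t-s|^{(m+1-j)\alpha},\qquad1\le j\le m.
\]
Then the Riemann sums $\sum\X_{uv}W_u$ over partitions of $[s,t]$ converge to an additive function $I_{st}\in\cA_t$, and $\|I_{st}-\X_{st}W_s\|\le CM|t-s|^{(m+1)\alpha}$.
\end{Lemma}

\begin{proof}
By Chen's relation,
\[
\X_{st}W_s-\X_{su}W_s-\X_{ut}W_u=\X_{ut}(\Gamma'_{su}W_s-W_u).
\]
This has norm at most $CM|t-s|^{(m+1)\alpha}$. Since $(m+1)\alpha>1$, the sewing lemma applies.
\end{proof}

\begin{Theorem}\label{thm:ext}
An $\alpha$-rough path with constant $K$ extends uniquely to series $\X_{st}\colon\cT(\cA_s)\to\cA_t$ which satisfy Chen's relation and are $O(|t-s|^{n\alpha})$ in each degree $n$. These series are characters, and they are self-adjoint if the rough path is. For two rough paths with constant $K$ and $n\ge1$,
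\[
\|\X_{st}|_{\cT_n}\|\le C|t-s|^{n\alpha},\qquad\|(\X_{st}-\tilde\X_{st})|_{\cT_n}\|\le C\,d_\alpha(\X,\tilde\X)\,|t-s|^{n\alpha},
\]
where $C$ depends only on $n,\alpha,K$.
\end{Theorem}

We call this extension the \emph{signature} of the rough path.

\begin{proof}
Suppose the extension is known up to degree $n-1\ge N$. Then $\Gamma'_{st}$ is defined up to degree $n$, and $\Gamma'_{st}=\Gamma'_{ut}\Gamma'_{su}$ by Lemma \ref{lem:gamma}(1).

\emph{Existence.} For $U\in\cT_n(\cA_s)$ and $u\ge s$, put $W^s_u=\Gamma'_{su}U-U$. Its components have degrees between $1$ and $n-1$. For $s\le u\le v$,
\begin{equation}\label{eq:W}
W^s_v-\Gamma'_{uv}W^s_u=W^u_v.
\end{equation}
By Lemma \ref{lem:gamma}(3), we can apply Lemma \ref{lem:sew} to $W^s$ with $m=n-1$ and $M=C\|U\|$. Call the result $I^s$, and set $\X_{st}U=I^s_{st}$. Since $W^s_s=0$, we have $\|\X_{st}U\|\le C\|U\||t-s|^{n\alpha}$.

For $u\le v\le w$, equation \eqref{eq:W} and Chen's relation in lower degree give
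\[
\X_{vw}W^s_v=\X_{vw}W^u_v+(\X_{uw}-\X_{uv})W^s_u.
\]
Summing over partitions of $[u,t]$, we obtain $I^s_{ut}=\X_{ut}U+\X_{ut}W^s_u=\X_{ut}\Gamma'_{su}U$. Adding $I^s_{su}=\X_{su}U$ yields Chen's relation in degree $n$.

\emph{Uniqueness.} For fixed $U\in\cT_n(\cA_{s_0})$, the difference of two extensions evaluated at $U$ is an additive function of $[s,t]\subset[s_0,1]$. It is $O(|t-s|^{n\alpha})$ with $n\alpha>1$, so it vanishes. Applying this to $U\mapsto\X_{st}(U^*)^*$ gives the claim on adjoints.

\emph{Characters.} Let $U,V\in\cT(\cA_{s_0})$ be homogeneous of total degree $n$, and put $e_{st}=\X_{st}(UV)-\X_{st}U\,\X_{st}V$. The product $\Gamma_{su}U\,\Gamma_{su}V$ is $UV$ plus products of lower total degree. Lemma \ref{lem:gamma}(2) therefore gives
\[
\X_{st}(UV)=\X_{ut}(\Gamma_{su}U\,\Gamma_{su}V)+e_{su}=\X_{st}U\,\X_{st}V+e_{ut}+e_{su}.
\]
So $e$ is additive and $O(|t-s|^{n\alpha})$, hence zero.

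\emph{Lipschitz estimate.} Let $\delta=d_\alpha(\X,\tilde\X)>0$. Give $\cA\times\cA$ the Banach algebra norm
\[
\|(A,\tilde A)\|=\max(\|A\|,\|\tilde A\|)+\delta^{-1}\|A-\tilde A\|.
\]
Changing one argument at a time, we see that $(\X,\tilde\X)$, acting componentwise, is a rough path in this algebra with a constant depending only on $K$ and $N$. By uniqueness, its signature is the pair of the two signatures. The bound already proved, applied to arguments of the form $(A,A)$, gives the estimate.
\end{proof}

\subsection{Coordinates indexed by permutations}
Let $\alpha\le1/2$. Put $n=2$ if $\alpha=1/2$, and $n=\lceil1/\alpha\rceil-1$ otherwise. Then $2\le n\le N\le n+1<2n$ and $n\alpha\le1$. The next lemma is the classical generation of brackets by small loops (compare \cite{FO}), with the bounds that we need.

\begin{Lemma}\label{lem:loops}
Let $\omega$ be a homogeneous Lie polynomial of degree $n$ over a finite-dimensional real normed space, and let $\delta>0$. There are a piecewise linear path $X$ and numbers $0\le\theta_{st}\le t-s$ such that
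\[
\|S_k(X)_{st}-1_{k=n}\,\theta_{st}\,\omega\|\le\delta|t-s|^{k\alpha}\quad(1\le k\le N),\qquad\|S_{2n}(X)_{01}-\tfrac12\omega\otimes\omega\|\le\delta.
\]
\end{Lemma}

\begin{proof}
Take a piecewise linear loop $\gamma$ whose signature is $\exp\omega$ up to order $2n$. Extend it periodically and put $\gamma^m_t=m^{-1/n}\gamma_{mt}$. Implicit constants below depend on $\gamma$.

An interval $[s,t]$ consists of $j\le m(t-s)$ complete periods and at most two other pieces. Along these pieces $\gamma^m$ has length $O(\ell_m)$, where $\ell_m=\min(m^{-1/n},m^{1-1/n}|t-s|)$. By the classical Chen relation, for $k\le N$,
\begin{equation}\label{eq:loop}
S_k(\gamma^m)_{st}=1_{k=n}\,\frac jm\,\omega+O\big(\ell_m^k+1_{k>n}\,\ell_m|t-s|\big).
\end{equation}
Moreover, $S_{2n}(\gamma^m)_{01}=\frac12\omega\otimes\omega$. If $\alpha<1/2$, then $\alpha<1/n$ and $\ell_m\le m^{\alpha-1/n}|t-s|^\alpha$. So $X=\gamma^m$ works for large $m$.

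If $\alpha=1/2$, take $X=M^{-1/2}\sum_{i=1}^M\gamma^{m_i}$ with $m_i=M^i$ and $M\ge2$. Summing geometric series gives $\sum_i\ell_{m_i}=O(|t-s|^{1/2})$, uniformly in $M$. For $i<l$, the two mixed iterated integrals of $\gamma^{m_i}$ and $\gamma^{m_l}$ are $O((m_i/m_l)^{1/2}|t-s|)$, as one sees by integrating $\gamma^{m_l}$ first. With \eqref{eq:loop}, this gives
\[
X_{st}=O(M^{-1/2}|t-s|^{1/2}),\qquad S_2(X)_{st}=\theta_{st}\,\omega+O(M^{-1/2}|t-s|),
\]
where $0\le\theta_{st}\le t-s$ and $t-s-\theta_{st}\le2/M$. By interpolation, $X$ converges to $\exp((t-s)\omega)$ as a classical $\beta$-H\"older rough path when $M\to\infty$, for $1/3<\beta<1/2$. Lyons' extension is continuous \cite{Ly}, so $S_4(X)_{01}\to\frac12\omega\otimes\omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nogo}]
View $M_3\otimes M_d$ as a corner of $B(\ell^2)$, with matrix units $E_{ab}\otimes e_{ij}$. Put $z=E_{11}\otimes1$, $u_{ij}=E_{22}\otimes e_{ij}$ and $v_{ij}=E_{33}\otimes e_{ij}$. With brackets taken in the tensor algebra, let
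\[
\omega_d=\sum_{i,j}\operatorname{ad}_z^{\,n-2}[u_{ij},v_{ij}].
\]
The tensor $\sum e_{ij}\otimes e_{ij}$ is fixed by $*\otimes*$, so it is a real combination of tensors of self-adjoint matrices. Hence $\omega_d$ is a real Lie polynomial in self-adjoint elements.

It is also a signed sum of $2^{n-1}$ permutations of $\sum z^{\otimes(n-2)}\otimes u_{ij}\otimes v_{ij}$. Any contraction of such a tensor has the form $A'(\sum u_{ij}Bv_{ij})A''$, possibly with $u$ and $v$ exchanged, where $A',B,A''$ are products of the arguments and of copies of $z$. Now $\sum u_{ij}Bv_{ij}=E_{23}\otimes B_{23}^{\mathsf T}$, and transposition is an isometry. Therefore
\[
\|\omega_d^\sigma\|\le2^{n-1}\qquad\text{for all }\sigma\in\mathfrak S_n.
\]

Next, let $\sigma_0=(1,\dots,n-2,\ n+1,\dots,2n-2,\ n-1,\ 2n-1,\ n,\ 2n)$, which is $1324$ for $n=2$. Let $(b_0,\dots,b_{2n+1})=(1,\dots,1,2,2,3,3,1)$ and $A_k=E_{b_kb_{k+1}}\otimes1$. These arguments annihilate every term of $\omega_d\otimes\omega_d$ except those in which both factors are words $z\cdots z\,u\,v$. That word has coefficient $1$ in $\omega_d$. Hence
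\[
(\omega_d\otimes\omega_d)^{\sigma_0}(A_0,\dots,A_{2n})=E_{11}\otimes\sum_{i,j,k,l}e_{ij}e_{kl}e_{ij}e_{kl}=d\,E_{11}\otimes1.
\]
Apply Lemma \ref{lem:loops} with $\omega=d^{-1/4}\omega_d$ and $\delta=1/d$. The first quantity in the theorem is then at most $2^{n-1}d^{-1/4}+1/d$, and the second is at least $d^{1/2}/2-1/d$.
\end{proof}

\section{Differential equations}\label{sec:rde}

Fix an $\alpha$-rough path with constant $K$, for a filtration $(\cA_t)$, and extend it by Theorem \ref{thm:ext}. Constants $C$ depend only on $\alpha$ and $K$ unless stated otherwise.

\subsection{The algebra of controlled paths}
For $h>0$, put $|U|_h=\sum_nh^n\|P_nU\|/n!$. By Proposition \ref{prop:alg} and Lemma \ref{lem:gamma}(3), for elements of degree at most $2N$,
\begin{equation}\label{eq:rules}
\begin{gathered}
|UV|_h\le|U|_h|V|_h,\qquad|U\vee V|_h\le h|U|_h|V|_h,\\
|P_{\ge k}U|_h\le(h/\lambda)^k|U|_\lambda\ \text{ if }h\le\lambda,\qquad|\Gamma_{st}U|_h\le C|U|_h\ \text{ if }|t-s|^\alpha\le h.
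\end{gathered}
\end{equation}
From now on in this section, $J=[t_0,t_1]$, $\lambda=|J|^\alpha$ and $h=|t-s|^\alpha$.

\begin{Definition}
A \emph{controlled path} on $J$ is a family $\bY_t\in\cT_{<N}(\cA_t)$ such that
\[
\|\bY\|_J=\sup_{t\in J}|\bY_t|_\lambda+\sup_{s<t\text{ in }J}(\lambda/h)^N|R_{st}\bY|_h<\infty,\qquad R_{st}\bY=\bY_t-\Gamma_{st}\bY_s.
\]
We write $Y_t=P_0\bY_t$, and we denote by $\cD(J)$ the Banach space of controlled paths.
\end{Definition}

An element $y\in\cA_{t_0}$ is a constant controlled path of norm $\|y\|$. Restriction to a subinterval does not increase the norm.

\begin{Proposition}\label{prop:D}
Let $\bU,\bV\in\cD(J)$.
\begin{enumerate}
\item The product $(\bU\bV)_t=P_{<N}(\bU_t\bV_t)$ satisfies $\|\bU\bV\|_J\le C\|\bU\|_J\|\bV\|_J$.
\item Lemma \ref{lem:sew} applies to $W_t=P_{\le N}(\bU_t\vee\bV_t)$ with $m=N$. The path $\cI(\bU,\bV)_t=I_{t_0t}+P_{<N}W_t$ satisfies $\|\cI(\bU,\bV)\|_J\le C\lambda\|\bU\|_J\|\bV\|_J$.
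\end{enumerate}
\end{Proposition}

\begin{proof}
Assume $\|\bU\|_J=\|\bV\|_J=1$. Since $\Gamma_{st}$ is multiplicative,
\[
R_{st}(\bU\bV)=P_{<N}\big[R_{st}\bU\;\bV_t+\Gamma_{st}\bU_s\;R_{st}\bV+\Gamma_{st}P_{\ge N}(\bU_s\bV_s)\big].
\]
By \eqref{eq:rules}, each term has $|\cdot|_h$-norm at most $C(h/\lambda)^N$. Also $|\bU_t\bV_t|_\lambda\le1$. This proves (1).

Similarly,
\[
W_t-\Gamma'_{st}W_s=P_{\le N}\big[R_{st}\bU\vee\bV_t+\Gamma_{st}\bU_s\vee R_{st}\bV+\Gamma'_{st}P_{>N}(\bU_s\vee\bV_s)\big]
\]
has $|\cdot|_h$-norm at most $Ch^{N+1}\lambda^{-N}$. So Lemma \ref{lem:sew} applies with $M=C\lambda^{-N}$. Since $|W_t|_\lambda\le\lambda$, it gives $|\cI(\bU,\bV)_t|_\lambda\le C\lambda$. Finally,
\[
R_{st}\cI(\bU,\bV)=(I_{st}-\X_{st}W_s)+P_{<N}(W_t-\Gamma'_{st}W_s)+P_{<N}\Gamma_{st}P_NW_s,
\]
and each term has $|\cdot|_h$-norm at most $C\lambda(h/\lambda)^N$.
\end{proof}

Thus $\cD(J)$ is a Banach algebra, up to an equivalent norm. If $\X$ is self-adjoint, $\Gamma_{st}$ commutes with the involution. Then $\cD(J)$ has an isometric involution, and $\cI(\bU,\bV)^*=\cI(\bV^*,\bU^*)$.

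\begin{Lemma}\label{lem:scale}
Let $0<\theta\le1$, and let $J'=[s,s']$ range over the subintervals of $J$ with $|J'|^\alpha=\theta\lambda$. For $\bY\in\cD(J)$ and $y\in\cA_{t_0}$,
\[
\|\bY-Y_s\|_{J'}\le C\theta\|\bY-y\|_J,\qquad\|\bY\|_J\le C\theta^{-N}\sup_{J'}\|\bY\|_{J'}.
\]
\end{Lemma}

\begin{proof}
Let $r=\|\bY-y\|_J$. On $J'$, the remainder term of the norm is at most $\theta^Nr$, and $|P_{\ge1}\bY_t|_{\theta\lambda}\le\theta r$. Also $Y_t-Y_s=P_0R_{st}\bY+\X_{st}P_{\ge1}\bY_s$ has norm at most $C\theta r$. This gives the first inequality.

For the second, let $L$ be the supremum on the right. Then $|\bY_t|_\lambda\le\theta^{-N}L$. Pairs $s<t$ with $h\le\theta\lambda$ lie in some $J'$, and they contribute at most $\theta^{-N}L$. If $h>\theta\lambda$, then
\[
|R_{st}\bY|_h\le|\bY_t|_h+C|\bY_s|_h\le C(h/\theta\lambda)^NL.\qedhere
\]
\end{proof}

\subsection{Functional calculus}
For an entire function $f$, we define $f(\bY)\in\cD(J)$ by its power series. Under (F), for self-adjoint $\bY$, we put $f(\bY)=\int e^{\mathrm i\xi\bY}\mu(\dd\xi)$. The next lemma shows that this integral converges. It is an instance of the polynomial growth of exponentials in smooth subalgebras of $C^*$-algebras \cite{BC}.

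\begin{Lemma}\label{lem:calc}
Let $f$ be one of the coefficients, and let $\bY,\bY'\in\cD(J)$ be within distance $r$ of $y\in\cA_{t_0}$. Under {\rm(F)}, assume that all three are self-adjoint. Then
\[
\|f(\bY)\|_J\le L,\qquad\|f(\bY)-f(\bY')\|_J\le L\|\bY-\bY'\|_J.
\]
Under {\rm(F)}, $L$ depends only on $\alpha,K,f,r$. Under {\rm(E)}, it depends in addition on an upper bound for $\|y\|$.
\end{Lemma}

\begin{proof}
Case (E) follows from Proposition \ref{prop:D}(1). In case (F), fix $\xi$, put $\theta=(1+|\xi|)^{-1}$, and let $J'=[s,s']$ be as in Lemma \ref{lem:scale}. On $J'$ we have $\bY=Y_s+\mathbf Z$ with $\|\mathbf Z\|_{J'}\le C\theta r$.

The unitaries $e^{\mathrm i\eta Y_s}$ have norm $1$ in $\cD(J')$. The Dyson expansion of $e^{\mathrm i\eta(Y_s+\mathbf Z)}$ in powers of $\mathbf Z$ therefore gives
\[
\|e^{\mathrm i\eta\bY}\|_{J'}\le\sum_{k\ge0}\frac{(C|\eta|\theta r)^k}{k!}\le e^{Cr}\qquad\text{for }|\eta|\le|\xi|.
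\]
The same holds for $\bY'$. Duhamel's formula then gives $\|e^{\mathrm i\xi\bY}-e^{\mathrm i\xi\bY'}\|_{J'}\le C_r|\xi|\|\bY-\bY'\|_J$. By the second inequality of Lemma \ref{lem:scale},
\[
\|e^{\mathrm i\xi\bY}\|_J\le C_r(1+|\xi|)^N,\qquad\|e^{\mathrm i\xi\bY}-e^{\mathrm i\xi\bY'}\|_J\le C_r(1+|\xi|)^{N+1}\|\bY-\bY'\|_J.
\]
It remains to integrate against $|\mu|$.
\end{proof}

\subsection{Existence, uniqueness and continuity}

\begin{Definition}
A \emph{solution} of \eqref{eq:main} on $J$, started from $y\in\cA_{t_0}$, is a path $\bY\in\cD(J)$, self-adjoint in case (F), such that
\begin{equation}\label{eq:fix}
\bY=y+\sum_i\cI(a_i(\bY),b_i(\bY)).
\end{equation}
\end{Definition}

For the canonical lift of a Lipschitz path, Lemma \ref{lem:sew} shows that $Y_{st}=\sum a_i(Y_s)X_{st}b_i(Y_s)+O(|t-s|^\gamma)$ for some $\gamma>1$. So $Y$ is then the classical solution.

\begin{Theorem}\label{thm:rde}
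Let $y\in\cA_0$. Equation \eqref{eq:main} has a unique solution on $[0,T]$. Under {\rm(F)}, $T=1$. Under {\rm(E)}, $T>0$ depends only on $\alpha$, $K$, the coefficients and an upper bound for $\|y\|$.

Moreover, let $\X^k$ be rough paths with constant $K$ such that $\X^k_{st}U\to\X_{st}U$ for all $s\le t$ and $U\in\cT_{\le N}(\cA_s)$. Let $y^k\to y$ in $\cA_0$, all the data satisfying the same hypothesis {\rm(E)} or {\rm(F)}. Then $Y^k\to Y$ in $C^\beta([0,T],\cA)$ for all $\beta<\alpha$, where $T$ corresponds to the bound $\sup_k\|y^k\|$.
\end{Theorem}

\begin{proof}
By Proposition \ref{prop:D}(2) and Lemma \ref{lem:calc}, the right-hand side of \eqref{eq:fix} is a strict contraction of the ball $\|\bY-y\|_J\le1$ as soon as $\lambda\le\lambda_0$. In case (F) we use the self-adjoint part of this ball, which is preserved by the symmetry of the list $(a_i,b_i)$. In that case $\lambda_0$ does not depend on $y$.

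By Lemma \ref{lem:scale}, any solution lies in the corresponding ball on every sufficiently short subinterval. This gives uniqueness.

To concatenate solutions, note that
\[
\bY_t=Y_t+P_{<N}\sum_ia_i(\bY)_t\vee b_i(\bY)_t.
\]
The component of degree $n\ge1$ on the right depends only on the components of $\bY_t$ of degree less than $n$. So $Y_t$ determines $\bY_t$, and solutions on consecutive intervals agree at the common endpoint. Their concatenation is controlled because $R_{st}=R_{ut}+\Gamma_{ut}R_{su}$. Under (F), finitely many steps cover $[0,1]$.

For continuity, let $\cB_t$ be the algebra of convergent sequences in $\cA_t$, with the supremum norm. These algebras filter the algebra $\cB$ of convergent sequences in $\cA$, which is a $C^*$-algebra if $\cA$ is. Acting componentwise, $(\X^k)_k$ is a rough path in $\cB$ with constant $K$. Solve \eqref{eq:main} in $\cB$, starting from $(y^k)_k$.

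Taking the $k$-th term and taking the limit are contractive morphisms $\cB\to\cA$. They commute with all the operations in \eqref{eq:fix}, so they send this solution to $Y^k$ and to $Y$ respectively. Hence $Y^k_t\to Y_t$ for each $t$, and the $Y^k$ are bounded in $C^\alpha$. Interpolation concludes the proof.
\end{proof}

\section{Group of signatures}\label{sec:kernel}

In this section $\cA$ is a $C^*$-algebra with the constant filtration. A rough path is \emph{geometric} if it is the $d_\alpha$-limit of canonical lifts of Lipschitz paths. It is \emph{self-adjoint geometric} if these paths can be taken self-adjoint. By Theorem \ref{thm:ext}, the convergence then holds in every degree.

Following \cite{BGLY}, a continuous path is \emph{tree-like} if it equals $\psi\circ\phi$, where $\phi$ is a continuous loop in an $\R$-tree and $\psi$ is any map. We use \cite[Theorem 1.1]{BGLY}: a weakly geometric rough path in a real Banach space, with the projective tensor norms, has trivial signature if and only if it is tree-like.

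Let $\pi$ be an irreducible representation of $\cA$ on $\cH$. For a Lipschitz path $X$ and a word $w=\xi_1\cdots\xi_n$ of unit vectors, put
\[
x^w_{st}=\int_{s<t_1<\dots<t_n<t}\ \prod_{i=1}^n\dd\langle\xi_i,\pi(X_{t_i})\xi_i\rangle.
\]

\begin{Lemma}\label{lem:rep}
For two Lipschitz paths, $|x^w_{st}-\tilde x^w_{s't'}|\le\|\pi\circ(\X^{c_n}_{st}-\tilde\X^{c_n}_{s't'})\|$. Hence $x^w$ extends by continuity to geometric rough paths, with the same inequality. If $x^w_{st}=\tilde x^w_{s't'}$ for all words of length $n$, then $\pi\circ\X^\tau_{st}=\pi\circ\tilde\X^\tau_{s't'}$ for all trees of degree $n$. For Lipschitz paths, the same conclusion holds for all $\sigma\in\mathfrak S_n$.
\end{Lemma}

\begin{proof}
Consider the Banach space of bounded, separately weak$^*$ continuous $(n+1)$-linear maps on $B(\cH)$ with values in $B(\cH)$. By Kaplansky's density theorem, applied to one variable at a time, composing the arguments with $\pi$ preserves the norm of such a map. For a Lipschitz path, $\pi\circ\X^\sigma_{st}$ comes in this way from an element of that space. By completeness, so does $\pi\circ\X^\tau_{st}$ for a geometric rough path.

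Such an element is determined by its values on operators of rank one. If $B_i=|\xi_i\rangle\langle\eta_{i+1}|$, then
\[
B_0x_1B_1\cdots x_nB_n=\prod_{i=1}^n\langle\eta_i,x_i\xi_i\rangle\;|\xi_0\rangle\langle\eta_{n+1}|.
\]
For $\sigma=\mathrm{id}$ and unit vectors $\eta_i=\xi_i$, the value is thus $x^w_{st}|\xi_0\rangle\langle\eta_{n+1}|$. This gives the inequality. For general $\sigma$ and general vectors, polarization expresses the value as a finite linear combination of the $x^w_{st}$, with coefficients independent of the path. After summation over the permutations with tree $\tau$, these identities pass to the limit.
\end{proof}

\begin{Theorem}\label{thm:kernel}
Let $\X,\tilde\X$ be geometric $\alpha$-rough paths in a $C^*$-algebra $\cA$.
\begin{enumerate}
\item We have $\X_{01}=\tilde\X_{01}$ if and only if $\X^{c_n}_{01}=\tilde\X^{c_n}_{01}$ for all $n$. For Lipschitz paths, this is also equivalent to $\X^\sigma_{01}=\tilde\X^\sigma_{01}$ for all permutations $\sigma$.
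\item Let $\X$ be self-adjoint geometric. Then $\X_{01}=P_0$ if and only if the path $t\mapsto\pi\circ\X_{0t}|_{\cT_{\le N}}$ is tree-like for every irreducible representation $\pi$.
\item If $\cA$ has a faithful irreducible representation, the condition in $(2)$ means that $t\mapsto\X_{0t}|_{\cT_{\le N}}$ is tree-like. If $\cA$ is not prime, it contains a smooth self-adjoint simple closed curve with trivial signature.
\end{enumerate}
\end{Theorem}

\begin{proof}
Item (1) follows from Lemma \ref{lem:rep}, because irreducible representations separate the points of $\cA$.

For (2), fix $\pi$ and write $Z_t=\pi\circ\X_{0t}|_{\cT_{\le N}}$. Given a sequence $(\xi_i)_{i\ge1}$ of unit vectors, map the approximating paths into real $\ell^1$ by
\[
A\mapsto\big(2^{-i}\langle\xi_i,\pi(A)\xi_i\rangle\big)_i.
\]
The $n$-th projective tensor power of $\ell^1$ is $\ell^1(\mathbb N^n)$. By Lemma \ref{lem:rep}, the images therefore converge to a classical geometric rough path $\mathbf x$ in $\ell^1$. The coordinates of its signature are positive multiples of the $x^w$, where $w$ runs over the words in the $\xi_i$. Moreover, $\mathbf x_{0t}$ is a function of $Z_t$.

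Suppose that $Z$ is tree-like. Then every such $\mathbf x$ is tree-like, so $x^w_{01}=0$ for all nonempty words. Comparing with a constant path in Lemma \ref{lem:rep}, we get $\pi\circ\X^\tau_{01}=0$ for all nontrivial trees. If this holds for every $\pi$, then $\X_{01}=P_0$.

Conversely, suppose that $\X_{01}=P_0$. Then every $\mathbf x$ has trivial signature and is tree-like. By Lemma \ref{lem:rep}, the set $\{(t,t'):Z_t\ne Z_{t'}\}$ is covered by the open sets $\{x^w_{0t}\ne x^w_{0t'}\}$, with $w$ of length at most $N$. Extract a countable subcover, and let $(\xi_i)$ contain all its letters. For this choice, $Z_t$ is a function of $\mathbf x_{0t}$. Hence $Z$ is tree-like.

The first part of (3) follows from (2). If $\cA$ is not prime, there are nonzero self-adjoint $a,b$ with $a\cA b=0$. Every irreducible representation annihilates $a$ or $b$. It thus sends the curve $\cos(2\pi t)a+\sin(2\pi t)b$ to a loop in a line, whose iterated integrals all vanish.
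\end{proof}

Separable prime $C^*$-algebras have a faithful irreducible representation, by Dixmier's theorem. So in a separable $C^*$-algebra, the signature has exactly the classical kernel on self-adjoint geometric rough paths if and only if the algebra is prime.

\section{The $q$-fractional Brownian motion}\label{sec:fbm}

Fix $q\in(-1,1)$ and put $c_q=2/\sqrt{1-|q|}$. We recall the following from \cite{BS,BKS}. To a real Hilbert space $\mathfrak H$ corresponds a unital $C^*$-algebra $C_q^*(\mathfrak H)$ with a faithful tracial state $\varphi$. It is generated by self-adjoint elements $\sg(f)$, linear in $f\in\mathfrak H$, such that $\|\sg(f)\|\le c_q\|f\|$ and
\begin{equation}\label{eq:wick}
\varphi(\sg(f_1)\cdots\sg(f_m))=\sum_\kappa q^{\operatorname{cr}(\kappa)}\prod_{\{i,j\}\in\kappa}\langle f_i,f_j\rangle.
\end{equation}
Here $\kappa$ runs over the pairings of $\{1,\dots,m\}$, and $\operatorname{cr}(\kappa)$ counts crossings. An isometry of Hilbert spaces induces an isometric $*$-morphism of these algebras.

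Take $\cA=C^*_q(L^2(\R))$ and $\cA_t=C^*_q(L^2(-\infty,t])$. Let
\[
k_t=c_H\big((t-\cdot)_+^{H-1/2}-(-\cdot)_+^{H-1/2}\big),\qquad t\in\R,
\]
be the Mandelbrot--Van Ness kernel, normalized by $\|k_t-k_s\|=|t-s|^H$. For a smooth probability density $\rho$ supported in $[0,1]$, put $k^\eps_t=\int\rho(v)k_{t-\eps v}\,\dd v$. The $q$-fractional Brownian motion and its mollification are $X_t=\sg(k_t)$ and $X^\eps_t=\sg(k^\eps_t)$. Both belong to $\cA_t$ for $t\ge0$.

\subsection{Contractions with insertions from the past}
Let $\fK$ be a real Hilbert space and $F\in\fK^{\otimes n}$. For a set $\nu$ of disjoint pairs in $\{1,\dots,n\}$, possibly empty, let $\operatorname{Tr}_\nu F$ be the partial trace along these pairs. With $\|\cdot\|_2$ the Hilbert--Schmidt norm, put
\[
\|F\|_w=\max_\nu\|\operatorname{Tr}_\nu F\|_2.
\]
This norm is invariant under permutations of the factors. By Cauchy--Schwarz, contracting two tensors along any number of indices gives a tensor whose Hilbert--Schmidt norm is at most the product of theirs. In particular, $\|F\otimes F'\|_w\le\|F\|_w\|F'\|_w$.

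The next estimate is proved by the method of moments, as in \cite{DS13,DS18}. An estimate with arbitrary insertions, in a stronger norm, is given in \cite{CHP}. Orthogonality lets us keep the operator norm for either sign of $q$.

\begin{Lemma}\label{lem:insert}
Let $\mathfrak H=\fP\oplus\fK$ and $A_0,\dots,A_n\in C^*_q(\fP)$. Let $m_A$ be the linear extension to $\fK^{\otimes n}$ of $f_1\otimes\dots\otimes f_n\mapsto A_0\sg(f_1)A_1\cdots\sg(f_n)A_n$. Then
\[
\|m_A(F)\|\le c_q^n\,\|F\|_w\prod_i\|A_i\|.
\]
\end{Lemma}

\begin{proof}
By continuity, we may assume that $F$ is an algebraic tensor and that the $A_i$ are polynomials in $\sg(\fP)$. Let $B_0,\dots,B_m$ be such polynomials, and let $f_1,\dots,f_m\in\fK$. In \eqref{eq:wick}, letters from $\fP$ can only be paired with each other. Hence
\[
\varphi(B_0\sg(f_1)B_1\cdots\sg(f_m)B_m)=\sum_\kappa q^{\operatorname{cr}(\kappa)}\varphi_\kappa(B)\prod_{\{i,j\}\in\kappa}\langle f_i,f_j\rangle.
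\]
Here $\varphi_\kappa(B)$ is the Wick expansion of $\varphi(B_0\cdots B_m)$, in which each pair joining a letter of $B_x$ to a letter of $B_y$ receives an extra factor $q^{d(x,y)}$. The exponent $d(x,y)$ is the number of pairs of $\kappa$ which enclose exactly one of $x$ and $y$, where $\{i<j\}$ encloses $x$ if $i\le x<j$.

Choose unit vectors $e,e'\in\R^2$ with $\langle e,e'\rangle=q$. Let $v_x$ be the Hilbert tensor product, over the pairs of $\kappa$, of $e'$ if the pair encloses $x$ and of $e$ otherwise. Then $\langle v_x,v_y\rangle=q^{d(x,y)}$. Let $J_x$ be the $*$-morphism induced by the isometry $f\mapsto f\otimes v_x$ of $\fP$. By \eqref{eq:wick},
\[
\varphi_\kappa(B)=\varphi(J_0(B_0)\cdots J_m(B_m)),\qquad\text{so}\qquad|\varphi_\kappa(B)|\le\prod_x\|B_x\|.
\]

Apply this to $(T^*T)^\ell$, where $T=m_A(F)$. A pairing $\kappa$ of $2\ell n$ points now multiplies a complete contraction of $2\ell$ copies of $F$ or of its reversal. Perform first the contractions internal to each copy. Then merge the copies one at a time, along all the pairs that join them. This bounds the contraction by $\|F\|_w^{2\ell}$.

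By \eqref{eq:wick} for the parameter $|q|$, we have $\sum_\kappa|q|^{\operatorname{cr}(\kappa)}\le c_q^{2\ell n}$. Therefore
\[
\varphi((T^*T)^\ell)^{1/2\ell}\le c_q^n\|F\|_w\prod_i\|A_i\|.
\]
As $\varphi$ is faithful, the left-hand side tends to $\|T\|$ when $\ell\to\infty$.
\end{proof}

\subsection{Iterated integrals of the innovation}
Let $H\le1/2$. Let $f$ be a continuous function from $[u,v]$ to a real Hilbert space, extended by zero. The spectral representation of the fractional covariance gives
\begin{equation}\label{eq:spec}
\Big\|\int f_r\otimes\dd k^\eps_r\Big\|_2^2=c\int|\hat\rho(\eps\xi)|^2\,\|\hat f(\xi)\|^2|\xi|^{1-2H}\dd\xi\le\mathcal N(f)^2,
\end{equation}
where $\mathcal N(f)^2=c\int\|\hat f(\xi)\|^2|\xi|^{1-2H}\dd\xi$. For $\dd k^\eps-\dd k^{\eps'}$, the same formula holds with the multiplier $|\hat\rho(\eps\xi)-\hat\rho(\eps'\xi)|^2$. If $H<1/2$, Plancherel's theorem gives
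\begin{equation}\label{eq:gag}
\mathcal N(f)^2=c'\iint_{\R^2}\|f_r-f_{r'}\|^2|r-r'|^{2H-2}\,\dd r\,\dd r'.
\end{equation}
Split this integral according to whether one or both variables lie in $[u,v]$. For $\beta>1/2-H$, with $[f]_\beta$ the H\"older seminorm on $[u,v]$, we obtain
\begin{equation}\label{eq:N}
\mathcal N(f)\le C|v-u|^H\big(\|f\|_\infty+|v-u|^\beta[f]_\beta\big).
\end{equation}
This also holds for $H=1/2$, where $\mathcal N$ is the $L^2$ norm.

Fix $s\ge0$, and put $\fP=L^2(-\infty,s]$ and $\fK=L^2(s,\infty)$. Decompose $k^\eps_r=p^\eps_r+z^\eps_r$ along $\fP\oplus\fK$. Splitting fractional Brownian motion into a smooth past and an innovation is a classical device; see for instance \cite{HaLi}.

\begin{Lemma}\label{lem:z}
Let $1/4<H\le1/2$, $n\le3$ and $s\le u\le v\le1$. Then $\|S_n(z^\eps)_{uv}\|_w\le C|v-u|^{nH}$, uniformly in $\eps$ and $s$. Moreover, $S_n(z^\eps)_{uv}$ is Cauchy for $\|\cdot\|_w$ as $\eps\to0$.
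\end{Lemma}

\begin{proof}
The paths $z=z^\eps$ are $H$-H\"older with constant $1$, and they converge uniformly. This settles $n=1$, and also the trace $\frac12\|z_{uv}\|^2$ of $S_2$.

Up to the order of the factors, each remaining tensor $\operatorname{Tr}_\nu S_n(z)_{uv}$ equals $\int_u^vf^\eps_r\otimes\dd z_r$. For $n=2$, $f^\eps_r=z_{ur}$. For $n=3$, we fix the middle time and integrate over the other two. The choices $\nu=\emptyset,\{1,2\},\{2,3\},\{1,3\}$ then give respectively
\[
f^\eps_r=z_{ur}\otimes z_{rv},\qquad\tfrac12\|z_{ur}\|^2,\qquad\tfrac12\|z_{rv}\|^2,\qquad\langle z_{ur},z_{rv}\rangle,
\]
except that for $\nu=\{1,2\}$ and $\nu=\{2,3\}$ the fixed time is the unpaired one. In every case,
\[
\|f^\eps\|_\infty+|v-u|^H[f^\eps]_H\le C|v-u|^{(n-1)H}.
\]

Since $H>1/4$, we can choose $\beta$ with $1/2-H<\beta<H$. As $z^\eps$ is an orthogonal projection of $k^\eps$, the bound follows from \eqref{eq:spec} and \eqref{eq:N}.

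By interpolation, $f^\eps$ converges in $C^\beta[u,v]$ to some $f$. So $\mathcal N(f^\eps-f)\to0$ and $\mathcal N(f)<\infty$. Finally, $\int f\otimes\dd k^\eps$ is Cauchy, by dominated convergence in the spectral formula.
\end{proof}

\subsection{The canonical rough path}

\begin{proof}[Proof of Theorem \ref{thm:fbm}]
(1) If $H>1/2$, then $N=1$ and the convergence of the lifts is immediate. Let $1/4<H\le1/2$, so that $N\le3$, and fix $s<t$.

We first control $p^\eps$. For $r>s$, the projection $p_r$ of $k_r$ on $\fP$ is continuously differentiable, and a direct computation gives $\|\dot p_r\|\le C(r-s)^{H-1}$. If $r-s\ge2\eps$, then $\dot p^\eps_r$ is an average of $\dot p$ over $[r-\eps,r]$. In all cases,
\[
\|\dot p^\eps_r\|\le\|\dot k^\eps_r\|=\eps^{-1}\Big\|\int\rho'(v)(k_{r-\eps v}-k_r)\,\dd v\Big\|\le C\eps^{H-1}.
\]
Using the latter bound when $r-s<2\eps$, we obtain
\begin{equation}\label{eq:past}
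\|\dot p^\eps_r\|\le C(r-s)^{H-1},\qquad\dot p^\eps_r\to\dot p_r\qquad(r>s).
\end{equation}

Let $n\le3$, $\sigma\in\mathfrak S_n$ and $A_0,\dots,A_n\in\cA_s$. In $\X^{\eps,\sigma}_{st}(A_0,\dots,A_n)$, expand each $\dd X^\eps$ as $\sg(\dd p^\eps)+\sg(\dd z^\eps)$. Consider a term with $j$ factors $\sg(\dd p^\eps)$. Fix their times $r_1<\dots<r_j$ and integrate over the other times.

The result has the form $m_{A'}(F)$. The $A'_i\in\cA_s$ are products of the $A_i$ and of the $\sg(\dot p^\eps_{r_l})$. The tensor $F$ is a permutation of
\[
S_{n_0}(z^\eps)_{sr_1}\otimes S_{n_1}(z^\eps)_{r_1r_2}\otimes\dots\otimes S_{n_j}(z^\eps)_{r_jt},\qquad n_0+\dots+n_j=n-j.
\]
By Lemmas \ref{lem:insert} and \ref{lem:z} and by \eqref{eq:past}, the term has norm at most
\[
C|t-s|^{(n-j)H}\Big(\int_s^t(r-s)^{H-1}\dd r\Big)^j\prod_i\|A_i\|\le C|t-s|^{nH}\prod_i\|A_i\|.
\]
The same estimates applied to differences, with dominated convergence in $r_1,\dots,r_j$, show that $\X^{\eps,\sigma}_{st}$ is Cauchy in the operator norm over $\cA_s$. This argument applies equally to the difference between two mollifiers, so the limit does not depend on $\rho$.

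Thus the $\X^\eps$ are self-adjoint $H$-rough paths for $(\cA_t)$ with a common constant, and they converge in operator norm for each $s\le t$. The conditions of Definition \ref{def:rp} pass to the limit. Theorem \ref{thm:rde} gives the remaining assertions.

(2) Let $F=S_2(k^\eps)_{01}$, and let $T=\int_0^1X^\eps_{0r}\,\dd X^\eps_r$. With $F^{\mathsf T}$ the flip of $F$, formula \eqref{eq:wick} gives
\[
\|T\|^2\ge\varphi(T^*T)=(\operatorname{Tr}F)^2+\|F\|_2^2+q\langle F,F^{\mathsf T}\rangle\ge(1-|q|)\|F\|_2^2.
\]
By \eqref{eq:spec} and Fatou's lemma, $\liminf_{\eps\to0}\|F\|_2\ge\mathcal N(f)$, where $f_r=k_r$ on $[0,1]$. By \eqref{eq:gag},
\[
\mathcal N(f)^2\ge c'\iint_{[0,1]^2}|r-r'|^{4H-2}\,\dd r\,\dd r',
\]
which is infinite for $H\le1/4$.
\end{proof}

\end{document}
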